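\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\Cmpt}{\mathit{Cmpt}}
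\newcommand{\tM}{\widetilde M}
\newcommand{\tI}{\widetilde I}

\title{\bf Tame and K\"ahler-type embeddings of balls into tori\\ and K3 surfaces without irrationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an even-dimensional torus or a K3 surface with a K\"ahler-type symplectic form. For irrational forms, Entov and Verbitsky proved that K\"ahler-type embeddings of a disjoint union of balls into $M$ exist whenever the volume allows, and are unique up to a symplectomorphism acting trivially on homology. We prove uniqueness for every form and for the larger class of tame embeddings, and we show that tame embeddings always exist when the volume allows. We also give a criterion for two K\"ahler-type embeddings to be symplectically isotopic. For rational forms in dimension four we show that K\"ahler-type embeddings of $k$ equal balls are unobstructed if $k\geq 9$, if $M=\T^4$ and $k$ is even, or if $M$ is a K3 surface of degree divisible by $4$ and $k$ is arbitrary. In particular, a very general polarized K3 surface of degree $4d$ has Seshadri constant $\sqrt{4d}$ at a very general point.
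\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Given a disjoint union of balls and a symplectic manifold $(M,\omega)$, one asks whether the balls embed into $M$ and whether the embedding is essentially unique. Uniqueness is known for rational and ruled $4$-manifolds by the work of McDuff \cite{McD}. Entov and Verbitsky \cite{EV} made the question accessible in all dimensions by requiring the embedding to be holomorphic as well. They call a symplectic embedding {\bf K\"ahler-type}, respectively {\bf tame}, if it is holomorphic for some K\"ahler-type complex structure on $M$ that is compatible with, respectively tamed by, $\omega$. Thus
\[
\text{K\"ahler-type}\ \Longrightarrow\ \text{tame}\ \Longrightarrow\ \text{symplectic}.
\]

Their main theorem on tori and K3 surfaces \cite[Thm.~3.22]{EV} assumes that $\omega$ is {\bf irrational}, i.e., that $[\omega]$ is not a real multiple of a rational class. It says that K\"ahler-type embeddings of balls are obstructed only by volume, and that any two of them differ by a symplectomorphism acting trivially on homology. The proof needs a compatible complex structure without subvarieties. For a rational form there is none, since all compatible structures are projective.

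In this paper we drop the assumption. For {\sl every} K\"ahler-type form on a torus or a K3 surface, {\sl tame} embeddings of balls are obstructed only by volume and are unique in the above sense. In particular, the uniqueness theorem of \cite{EV} holds for all forms. We also describe the orbits of the identity component of the symplectomorphism group, which were left open in \cite{EV} even for irrational forms. As a consequence we obtain tame embeddings that are not of K\"ahler type, as asked for in \cite[Question~3.33]{EV}.

Let us now turn to the existence of K\"ahler-type embeddings for rational forms. This is a problem of Nagata type about Seshadri constants, and volume is not always the only obstruction. Nagata's conjecture was recently proved by OpenAI \cite{OAI1}, see also \cite{Tev}. By \cite{OAI2} the $k$-point Seshadri constant of a polarized surface $(X,L)$ at very general points is maximal for large $k$. Bruce \cite{Br} obtained the threshold $k\geq\nu^2L^2$ when $|\nu L|$ contains a suitable nodal curve; it grows with the degree $L^2$. For very general K3 surfaces, maximality at one point is known for square degrees \cite{Kn} and for degree $2$ (Rollenske \cite{Rol}), and maximality for all $k$ is known in degree $4$ (Cao \cite{Cao}).

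We prove maximality for all $k$ on very general K3 surfaces of every degree divisible by $4$, for all even $k$ on very general abelian surfaces of every degree, and for all $k\geq 9$ in all the remaining cases. We do not settle the problem for balls of different sizes; what remains open is listed in Question~\ref{q:open}.

\section{Preliminaries}

Let $M$ be a closed connected manifold of real dimension $2n\geq4$. Spaces of maps and tensors carry the $C^\infty$-topology.

\subsection{K\"ahler-type and tame embeddings}

We follow the terminology of \cite{EV}. A symplectic form or a complex structure is of {\bf K\"ahler type} if it is part of some K\"ahler structure. Fix a K\"ahler-type form $\omega$ and put $\alpha:=[\omega]$ and $\Vol(M):=\int_M\omega^n$. Let $\CK(M)$ be the space of K\"ahler-type complex structures. Let
\[
\Cmpt(M,\omega)\subset\cT\subset\CK(M)
\]
be the subspaces of structures compatible with $\omega$ and tamed by $\omega$. For $I\in\CK(M)$ we denote by $\alpha_I$ the $(1,1)$-part of $\alpha$.

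We write $\Symp=\Symp(M,\omega)$ and $\Diff=\Diff(M)$. The subscript $0$ denotes the identity component, and the subscript $H$ the subgroup acting trivially on homology.

Let $B(m):=\{\pi|z|^2\leq m\}\subset(\C^n,\omega_0)$; its volume is $m^n$. Put
\[
\BB:=\bigsqcup_{i=1}^kB(m_i),\qquad v:=\sum_{i=1}^km_i^n .
\]
An embedding of $\BB$ is always defined, with the properties in question, on slightly larger balls, and closeness of embeddings refers to these larger balls. We write $f(0)$ for the $k$-tuple of images of the centers. A tame embedding {\bf favors} a component of $\CK(M)$ if it is holomorphic for some $I\in\cT$ in that component. Embeddings of a given kind are {\bf unobstructed} if they exist whenever $v<\Vol(M)$.

Let $\cE$ be the set of $\Symp_0$-orbits of symplectic embeddings $\BB\to(M,\omega)$. These orbits are open and are the path components of the space of such embeddings \cite[Secs.~2.3, 5.1]{EV}.

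\subsection{K\"ahler classes on blow-ups}

Let $\hat M^k$ be the space of $k$-tuples of distinct points. For $x\in\hat M^k$, let $\Pi:(\tM,\tI)\to(M,I)$ be the blow-up at $x$. Let $e_i$ be the class of the exceptional divisor $E_i$.

Put $s=\pi|z|^2$ and $\gamma=\frac1{2s}\sum(x_jdy_j-y_jdx_j)$. For a function $\mu(s)$ with $\mu>0$ and $\mu'>0$, the form
\[
\omega_\mu:=d\big(\mu(s)\gamma\big)
\]
is K\"ahler on $\C^n\setminus0$. For $\mu=cs$ it equals $c\,\omega_0$. For $\mu=m+cs$ it extends to a K\"ahler form on the blow-up of $\C^n$ at $0$, giving area $m$ to the lines in the exceptional divisor.

We will use the following known results.

\begin{enumerate}
\item[(F1)] A real $(1,1)$-class $\xi$ on a compact K\"ahler manifold is nef if $\int_Y\xi\wedge\kappa^{p-1}\geq0$ for every K\"ahler form $\kappa$ and every irreducible subvariety $Y$, where $p=\dim Y\geq 1$ \cite[Cor.~0.4]{DP}.
\item[(F2)] If $(M,I)$ has no proper subvarieties of positive dimension, $\beta$ is a K\"ahler class and $\int_M\beta^n>v$, then $\Pi^*\beta-\sum m_ie_i$ is K\"ahler for every $x$ (\cite{DP}, \cite[Prop.~9.4]{EV}).
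\item[(F3)] If $\Pi^*\beta-\sum m_ie_i$ is K\"ahler and holomorphic charts centered at the points of $x$ are given, then this class contains a K\"ahler form equal, in these charts, to $\omega_{m_i+s}$ near each $E_i$ \cite[Prop.~5.13]{EV}.
\item[(F4)] $\BB$ has a K\"ahler-type embedding into $(M,\omega)$ if and only if $\Pi^*\alpha-\sum m_ie_i$ is K\"ahler for some $I\in\Cmpt(M,\omega)$ and some $x$ \cite[Thm.~3.2]{EV}.
\end{enumerate}

\section{Main results}

\subsection{Tame embeddings and K\"ahler classes on complex blow-ups}

\begin{definition}
A pair $(I,x)\in\cT\times\hat M^k$ is {\bf admissible} if the class $\Pi^*\alpha_I-\sum m_ie_i$ is K\"ahler with respect to $\tI$.
\end{definition}

\begin{theorem}\label{t:criterion}
For $I\in\cT$ the following conditions are equivalent:
\begin{itemize}
\item The pair $(I,x)$ is admissible for some $x$.
\item There is a symplectic embedding $\BB\to(M,\omega)$ that is holomorphic for a complex structure isotopic to $I$ and tamed by $\omega$.
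\end{itemize}
\end{theorem}

For the proof see Section~\ref{s:tame}. The criterion in \cite[Prop.~5.17]{EV} asks for a taming form of a prescribed shape near the exceptional divisors; ours is purely cohomological.

\subsection{The case of tori and K3 surfaces: arbitrary balls}

\begin{theorem}\label{t:main}
Let $M$ be $\T^{2n}$, $n\geq2$, or the smooth manifold underlying a K3 surface. Let $\omega$ be any K\"ahler-type form on $M$ and $\BB$ any finite disjoint union of balls. Then the following claims hold:

\medskip\noindent
A. Tame embeddings $\BB\to(M,\omega)$ are unobstructed.

\medskip\noindent
B. Any two tame embeddings $\BB\to(M,\omega)$, and in particular any two K\"ahler-type ones, lie in the same $\Symp_H$-orbit. They lie in the same $\Symp\cap\Diff_0$-orbit if and only if they favor a common component of $\CK(M)$.

\medskip\noindent
C. Two K\"ahler-type embeddings $\BB\to(M,\omega)$ lie in the same $\Symp_0$-orbit if and only if they are holomorphic for complex structures in the same connected component of $\Cmpt(M,\omega)$.
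\end{theorem}

For the proof see Section~\ref{s:toriK3}. Symplectomorphisms preserve the class of K\"ahler-type embeddings, so part B yields the following corollary.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, either all tame embeddings of $\BB$ are of K\"ahler type, or none is.
\end{corollary}

\begin{remark}
1. Both alternatives occur. Take $\T^4=\R^4/\Z^4$ with the standard form and $4/3<m<\sqrt2$. By Steffens' bound \cite{Ste}, the ball $B(m)$ has no K\"ahler-type embedding \cite[Rem.~3.26]{EV}. By part A it has a tame one. So tame embeddings need not be of K\"ahler type. Part A also answers the second half of \cite[Question~3.33]{EV}: no rational form on a torus or a K3 surface obstructs tame embeddings of balls beyond volume.

\smallskip\noindent
2. Let $M=\C P^3$, with lines of area $1$. Every K\"ahler-type complex structure on $M$ is biholomorphic to the standard one, and any nine points lie on a quadric. By Theorem~\ref{t:criterion}, a tame embedding of nine copies of $B(m)$ forces $9m^2<2$. The volume allows $m<9^{-1/3}$, which is weaker. Granting the ball packing theorem announced in \cite{OAI3}, there are therefore symplectic embeddings that are not tame. We do not use this below.
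\end{remark}

\subsection{The case of $\T^4$ and K3 surfaces: rational forms}

Let $\dim_\R M=4$ and let $\omega$ be rational. Rescale $\omega$ so that $\alpha$ is integral and primitive. The even number $V:=\int_M\omega^2$ is the {\bf degree} of $\omega$.

\begin{theorem}\label{t:rational}
Let $M$ be $\T^4$ or a K3 surface, with a rational K\"ahler-type form of degree $V$. K\"ahler-type embeddings of $k$ equal balls into $M$ are unobstructed in each of the following cases:

\medskip\noindent
A. $M=\T^4$ and $k$ is even.

\medskip\noindent
B. $M$ is a K3 surface, $V$ is divisible by $4$, and $k\geq1$ is arbitrary.

\medskip\noindent
C. $k\geq9$.
\end{theorem}

For the proof see Section~\ref{s:rational}. Together with the irrational case \cite[Thm.~3.22]{EV}, parts A and C hold for all K\"ahler-type forms.

Ampleness is Zariski open in families, and the relevant moduli spaces are irreducible. So by (F4) we get the following corollary.

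\begin{corollary}
Let $(X,L)$ be a very general primitively polarized abelian or K3 surface with $L^2=V$. In the cases A, B, C, the Seshadri constant of $L$ at $k$ very general points equals $\sqrt{V/k}$.
\end{corollary}

The case $k=1$ cannot be added to part A: if $V$ is not a square, the one-point Seshadri constant of an abelian surface is smaller than $\sqrt V$ \cite{Bau}. We expect this to be the only obstruction, but we cannot prove it.

\begin{question}\label{q:open}
Are K\"ahler-type embeddings of arbitrary balls into a K3 surface unobstructed for every form? On $\T^4$, are the volume and the one-ball bound the only obstructions?

For equal balls, Theorem~\ref{t:rational} leaves out $k=3,5,7$ on $\T^4$, and $k\leq8$ on K3 surfaces with $V\equiv2\pmod4$; see also Remark~\ref{r:seven}. It says nothing about rational forms on tori of higher dimension.
\end{question}

\section{Plan of the paper and an outline of the proofs}

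In Section~\ref{s:tame} we attach to each admissible pair an element of $\cE$ and show that it is locally constant. This is a tame counterpart of the map constructed in \cite[Sec.~5]{EV} by means of the blow-up technique of \cite{MP}. For the comparison of tamed and K\"ahler cones in dimension four, cf.\ \cite{LZ}.

In Section~\ref{s:toriK3} we prove Theorem~\ref{t:main}. Taming is an open condition, so we may deform a projective structure into structures without subvarieties, as was done for the existence of symplectic packings in \cite{LMS,EV0}. Such structures are dense and do not locally disconnect the deformation space. This gives uniqueness as well as existence.

Sections~\ref{s:polygons}--\ref{s:rational} prove Theorem~\ref{t:rational}. Section~\ref{s:polygons} treats interpolation by monomials with exponents in a polygon. Its ideas, namely compression of polygons and the use of a degenerating elliptic curve to move the apex of a triangle, come from \cite{OAI1,OAI2}, as explained in \cite{Tev,Br}; cf.\ also \cite{Dum,Ito}. We include proofs in the form we need.

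In Section~\ref{s:abelian} we degenerate the abelian surface itself, as in \cite{Mum}. Its theta functions become monomials with exponents in the tiles of a periodic tiling. The new point is that we can use parallelograms with a very short base and an {\sl arbitrary real} shear. Half of such a parallelogram accommodates any number of equal balls exactly. The two halves are exchanged by $-1$, so the construction descends to Kummer surfaces. In Section~\ref{s:rational} we deform these to general K3 surfaces.

\section{Tame embeddings of balls and blow-ups}\label{s:tame}

In this section $M$ is arbitrary. Let $I\in\cT$ and let $f:\BB\to(M,I)$ be a holomorphic embedding. We call $(I,f)$ {\bf realizable} if there is a closed form $\eta$ in the class $\alpha$ that tames $I$ and satisfies $f^*\eta=\omega_0$.

In this case all the forms $(1-t)\omega+t\eta$ tame $I$. Moser's method, with primitives chosen by Hodge theory for a fixed metric, gives $\phi\in\Diff_0$ with $\phi^*\eta=\omega$, depending continuously on $\eta$. Then $\phi^{-1}\circ f$ is a tame embedding into $(M,\omega)$, holomorphic for $\phi^*I$. Denote its orbit by $[I,f]\in\cE$.

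The possible forms $\eta$ make up a convex set, so $[I,f]$ does not depend on $\eta$. If $f^*\omega=\omega_0$, then $[I,f]$ is the orbit of $f$ itself. Put $R_\kappa(z):=\kappa z$.

\begin{lemma}\label{l:open}
Let $(I,f)$ be realizable.

\smallskip\noindent
(a) If $(I',f')$ is close to $(I,f)$, where $I'\in\cT$ and $f'$ is $I'$-holomorphic, then $(I',f')$ is realizable and $[I',f']=[I,f]$.

\smallskip\noindent
(b) For $0<\kappa\leq1$ the pair $(I,f\circ R_\kappa)$ is realizable and $[I,f\circ R_\kappa]=[I,f]$.
\end{lemma}

\begin{proof}
(a) Choose a diffeomorphism $\varphi$ close to the identity with $\varphi\circ f=f'$ near $\BB$. Then $\varphi_*\eta$ tames $I'$ and realizes $(I',f')$. The two resulting embeddings into $(M,\omega)$ are close, so they lie in the same orbit.

(b) In the chart given by $f$ we have $\eta=\omega_0$ on $B(m_i+3\delta)$ for some $\delta>0$. Replace $\eta$ there by $\omega_\mu$, where $\mu'>0$,
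\[
\mu=\kappa^{-2}s\ \text{ for } s\leq\kappa^2(m_i+\delta),\qquad \mu=s\ \text{ for } s\geq m_i+2\delta .
\]
This changes $\eta$ by an exact form, and the new form realizes $(I,f\circ R_\kappa)$. By (a), the orbit does not depend on $\kappa$.
\end{proof}

\begin{lemma}\label{l:adm}
Let $I\in\cT$.

\smallskip\noindent
(a) The class $\alpha_I$ is K\"ahler. If $(I,f)$ is realizable, then $(I,f(0))$ is admissible.

\smallskip\noindent
(b) If $(I,x)$ is admissible and $h:\BB\to(M,I)$ is a holomorphic embedding with $h(0)=x$, then $(I,h\circ R_\kappa)$ is realizable for all small $\kappa>0$.
\end{lemma}

\begin{proof}
(a) In the charts given by $f$, replace $\eta$ by $\omega_\mu$, where $\mu'>0$, $\mu=m_i+cs$ near $s=0$ for a small $c>0$, and $\mu=s$ for $s\geq m_i+2\delta$. We get a closed form $\widetilde\eta$ on $\tM$ that tames $\tI$ and lies in $\Pi^*\alpha-\sum m_ie_i$. The $(1,1)$-part of this class is $\xi:=\Pi^*\alpha_I-\sum m_ie_i$.

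Fix a K\"ahler form $\kappa_0$ on $\tM$ and $\epsilon>0$ such that $\widetilde\eta-\epsilon\kappa_0$ still tames $\tI$. For $Y$ and $\kappa$ as in (F1), only the $(1,1)$-parts contribute to the integrals, so
\[
\int_Y(\xi-\epsilon[\kappa_0])\wedge\kappa^{p-1}=\int_Y(\widetilde\eta-\epsilon\kappa_0)\wedge\kappa^{p-1}>0 .
\]
Hence $\xi-\epsilon[\kappa_0]$ is nef and $\xi$ is K\"ahler. The same argument applied to $\omega$ on $M$ shows that $\alpha_I$ is K\"ahler.

(b) By (F3), the class $\xi$ contains a K\"ahler form $\theta$ equal to $\omega_{m_i+s}$ near $E_i$ in the charts $h$. Write $\alpha-\alpha_I=[\sigma+\bar\sigma]$ with $\sigma$ a holomorphic $2$-form. Near $x_i$ we have $\sigma=d\beta_i$, where $\beta_i$ is a holomorphic $1$-form with $|\beta_i|\leq C|z|$.

Given $\epsilon>0$, choose a cut-off function $\chi_i$ equal to $1$ near $x_i$, supported where $\theta=\omega_{m_i+s}$, and with $|d\chi_i|\leq\epsilon/|z|$. A slowly varying function of $\log|z|$ will do. The form $\sigma':=\sigma-\sum d(\chi_i\beta_i)$ vanishes near $x$. Its $(1,1)$-part is $-\sum\bar\partial\chi_i\wedge\beta_i$, whose Euclidean norm is $O(\epsilon)$.

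Forms of types $(2,0)$ and $(0,2)$ vanish on complex lines, and $\omega_{m_i+s}\geq\omega_0$. So for small $\epsilon$ the form
\[
\theta':=\theta+\Pi^*(\sigma'+\bar\sigma')
\]
tames $\tI$. It lies in $\Pi^*\alpha-\sum m_ie_i$, and it equals $\omega_{m_i+s}$ on $\{s<3\delta\}$ for some $\delta>0$.

Let $\kappa^2(m_i+\delta)<\delta$ for all $i$. Replace $\theta'$ near $E_i$ by $\omega_\mu$, where $\mu'>0$, $\mu=\kappa^{-2}s$ for $s\leq\kappa^2(m_i+\delta)$, and $\mu=m_i+s$ for $s\geq2\delta$. We get a closed form $\eta$ on $M$ that tames $I$ and satisfies $(h\circ R_\kappa)^*\eta=\omega_0$. The form obtained from $\eta$ as in (a) differs from $\theta'$ by an exact form. Therefore $[\eta]=\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:criterion}]
An admissible pair gives a realizable one by Lemma~\ref{l:adm}(b), and hence the required embedding. Conversely, a symplectic embedding that is holomorphic for $\phi^*I\in\cT$, $\phi\in\Diff_0$, gives an admissible pair $(\phi^*I,x)$ by Lemma~\ref{l:adm}(a). Then $(I,\phi(x))$ is admissible too.
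\end{proof}

Recall Kuranishi's theorem: every complex structure close to $I$ has the form $\phi^*I_b$, where $\{I_b\}_{b\in U}$ is the Kuranishi family of $I=I_0$, $b$ is close to $0$, and $\phi$ is close to the identity. Holomorphic charts extend from the central fiber to the nearby fibers of this family. So nearby complex structures have nearby holomorphic charts.

\begin{proposition}\label{p:Phi}
The admissible pairs form an open subset of $\cT\times\hat M^k$. There is a locally constant map $\Phi$ from this subset to $\cE$ such that $\Phi(I,f(0))=[I,f]$ for every realizable $(I,f)$.
\end{proposition}

\begin{proof}
Put $\Phi(I,x):=[I,h\circ R_\kappa]$, with $h$ and $\kappa$ as in Lemma~\ref{l:adm}(b). By Lemma~\ref{l:open}(b), this does not depend on $\kappa$.

Since $GL(n,\C)$ is connected, any two choices of $h$ can be joined, after shrinking, by a path $h_t$ of holomorphic embeddings centered at $x$. By Lemmas~\ref{l:open} and~\ref{l:adm}(b) and compactness, a single $\kappa$ makes all the pairs $(I,h_t\circ R_\kappa)$ realizable. By Lemma~\ref{l:open}(a) they define the same orbit. Thus $\Phi$ is well defined and $\Phi(I,f(0))=[I,f]$.

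If $(I',x')$ is close to $(I,x)$, there is an $I'$-holomorphic embedding centered at $x'$ and close to $h\circ R_\kappa$. Lemmas~\ref{l:open}(a) and~\ref{l:adm}(a) now give openness and local constancy.
\end{proof}

\section{The case of tori and K3 surfaces}\label{s:toriK3}

Let $M$ be as in Theorem~\ref{t:main} and assume $v<\Vol(M)$. Put
\[
\cT_v:=\Big\{I\in\cT\ \Big|\ \int_M\alpha_I^n>v\Big\}.
\]
This is an open set containing $\Cmpt(M,\omega)$. If $(I,x)$ is admissible, then $I\in\cT_v$, since a K\"ahler class has positive volume.

\begin{proposition}\label{p:bar}
The admissible pairs project onto a dense subset of $\cT_v$. There is a locally constant map $\bar\Phi:\cT_v\to\cE$ with $\bar\Phi(I)=\Phi(I,x)$ for every admissible $(I,x)$.
\end{proposition}

\begin{proof}
Let $I\in\cT_v$. Its Kuranishi space is smooth. Let $U$ be a polydisk in it, so small that $I_b\in\cT_v$ for all $b\in U$.

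A very general complex torus of dimension at least $2$, and a very general K3 surface, have no proper subvarieties of positive dimension. So there is a subset $U^\circ\subset U$, the complement of countably many proper analytic subsets, on which $I_b$ has none. It is dense and connected.

By (F2) and Lemma~\ref{l:adm}(a), all pairs $(I_b,x)$ with $b\in U^\circ$ are admissible. This proves the density. Since $U^\circ\times\hat M^k$ is connected, $\Phi$ takes a single value on it. By Proposition~\ref{p:Phi} and the density of $U^\circ$, it takes the same value on all admissible pairs $(I_b,x)$ with $b\in U$.

Now let $(\phi^*I_b,x)$ be admissible, with $\phi$ close to the identity. A small isotopy from the identity to $\phi$ joins it to $(I_b,\phi(x))$ through admissible pairs. Hence $\Phi$ is constant on the admissible pairs lying over a neighborhood of $I$. By density, these constants agree on overlaps and define $\bar\Phi$.
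\end{proof}

\begin{proposition}\label{p:conn}
For any $I,I'\in\cT_v$ there is $\psi\in\Symp_H$ such that $I$ and $\psi^*I'$ are joined by a path in $\cT_v$.
\end{proposition}

\begin{proof}
Let $\cT'_v\supset\cT_v$ be the set of all $J\in\CK(M)$ such that $\alpha_J$ is K\"ahler and $\int_M\alpha_J^n>v$. It is $\Diff_H$-invariant. We claim that for some $g\in\Diff_H$ there is a path $J_t$ in $\cT'_v$ from $I$ to $g^*I'$.

Assume the claim. Each $J_t$ is tamed by a closed form in $\alpha$, namely by a K\"ahler form in $\alpha_{J_t}$ plus the real part of a holomorphic $2$-form. Taming is an open and convex condition. So a partition of unity gives a smooth family $\eta_t$ of such forms with $\eta_0=\omega$ and $\eta_1=g^*\omega$. Moser's method gives an isotopy $\phi_t$ with $\phi_t^*\eta_t=\omega$. Then $\psi:=g\circ\phi_1$ and the path $\phi_t^*J_t$ are as required.

\smallskip\noindent
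{\sl The claim for tori.}
Every K\"ahler-type structure on $\T^{2n}$ is carried to a linear one by an element of $\Diff_H$ \cite[Sec.~10.1]{EV}. Let $\Omega$ be the linear form in $\alpha$. Averaging over translations shows that, for a linear $J$, the class $\alpha_J$ is K\"ahler if and only if $\Omega$ tames $J$. The linear structures compatible with $\Omega$ form a connected set. So it suffices to join each linear $J\in\cT'_v$ to one of them inside $\cT'_v$.

Put $\Omega_t:=\Omega_J^{1,1}+t(\Omega-\Omega_J^{1,1})$ for $0\leq t\leq 1$. Then $\Omega_t(\cdot,J\cdot)=G+tS$, with $G$ symmetric positive definite and $S$ skew-symmetric. Since $\det(G+tS)$ is nondecreasing in $t$, so is the volume of $\Omega_t$. Hence $c_t\Omega_t$ has the same volume as $\Omega$ for some $c_t\geq1$.

Choose a path $g_t\in SL(2n,\R)$ with $g_1=\mathrm{Id}$ and $g_t^*(c_t\Omega_t)=\Omega$. The structure $g_t^*J$ is tamed by $\Omega$, and it is compatible with $\Omega$ for $t=0$. Moreover,
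\[
\int_M\alpha_{g_t^*J}^n=c_t^n\int_M\alpha_J^n>v .
\]

\smallskip\noindent
{\sl The claim for K3 surfaces.}
Given $J\in\cT'_v$, take the hyperk\"ahler metric on $(M,J)$ with K\"ahler class $\alpha_J$. The K\"ahler classes of its complex structures span a positive $3$-plane in $H^2(M;\R)$, which contains $\alpha$. If $J_u$ is the structure whose K\"ahler class is a positive multiple of the unit vector $u$, then $\alpha_{J_u}=(\alpha\cdot u)u$. Move $u$ along the shortest arc from $\alpha_J/|\alpha_J|$ to $\alpha/|\alpha|$. Then $\alpha\cdot u$ increases, so $J_u$ stays in $\cT'_v$. We may therefore assume that $\alpha$ is K\"ahler for both $I$ and $I'$.

All complex structures on $M$ orient the positive $3$-planes in the same way \cite{Don}. So the periods of $I$ and $I'$ lie in the same component of the space of oriented positive $2$-planes in $\alpha^\perp$. Remove from this component the planes orthogonal to some $(-2)$-class in $\alpha^\perp$. This removes a locally finite union of submanifolds of real codimension $2$, so the remaining set $D$ is connected. It contains both periods.

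By the Torelli theorem and the surjectivity of the period map for K\"ahler K3 surfaces \cite[Ch.~VIII, Secs.~12, 14]{BHPV}, $D$ is a fine moduli space of marked K3 surfaces with K\"ahler class $\alpha$. Trivialize its family over a path between the two periods. We get a path $J_t$ starting at $I$ and a biholomorphism $g:(M,J_1)\to(M,I')$ that respects the markings. Thus $g\in\Diff_H$.
\end{proof}

\begin{lemma}\label{l:torelli}
If $\psi\in\Diff_H$ preserves a component of $\CK(M)$ that meets $\cT$, then $\psi\in\Diff_0$.
\end{lemma}

\begin{proof}
The components of $\CK(M)$ are path connected \cite[Sec.~13.2]{EV}.

On a torus, for each $J$ in the component there is a unique $\phi_J\in\Diff_H$ fixing $0$ such that $\phi_J^*J$ is linear, and it depends continuously on $J$ \cite[Sec.~10.1]{EV}. Up to a translation, $\phi_{\psi^*J}=\psi^{-1}\circ\phi_J$. So a path from $J$ to $\psi^*J$ yields an isotopy from $\psi$ to the identity.

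On a K3 surface, choose $J$ in the component with $\Pic(M,J)=0$. Then $J$ and $\psi^*J$ have the same period. By the global Torelli theorem \cite{Ver,Loo}, the period map is injective at such points on each component of the Teichm\"uller space. So $J$ and $\psi^*J$ are isotopic, and $\psi$ is isotopic to an automorphism of $(M,J)$ acting trivially on $H^2$. Such an automorphism is the identity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
The set $\cT_v$ is non-empty, so admissible pairs exist by Proposition~\ref{p:bar}. Part A follows from Theorem~\ref{t:criterion}.

Let $f,f'$ be tame embeddings, holomorphic for $I,I'\in\cT$. By Lemma~\ref{l:adm}(a) we have $I,I'\in\cT_v$, and the $\Symp_0$-orbits of $f,f'$ are $\bar\Phi(I),\bar\Phi(I')$. Take $\psi$ from Proposition~\ref{p:conn}. The orbit of $\psi^{-1}\circ f'$ is $\bar\Phi(\psi^*I')=\bar\Phi(I)$. So $f$ and $f'$ lie in the same $\Symp_H$-orbit. If $I$ and $I'$ lie in the same component of $\CK(M)$, then $\psi$ preserves it, and $\psi\in\Diff_0$ by Lemma~\ref{l:torelli}.

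If $I$ and $I'$ lie in the same component of $\Cmpt(M,\omega)\subset\cT_v$, then $\bar\Phi(I)=\bar\Phi(I')$.

For the ``only if'' statements in B and C, note that $\phi\circ f$ is holomorphic for $\phi_*I$.
\end{proof}

\section{Polygons and interpolation}\label{s:polygons}

A space of holomorphic functions {\bf separates $s$-jets} at $p_1,\dots,p_k$ if it surjects onto $\bigoplus\mathcal O_{p_i}/\mathfrak m_{p_i}^s$. This forces the points to be distinct. Surjectivity is an open condition, and we will repeatedly use the following consequence. If elements of a space converge, in local coordinates depending on a parameter, to functions whose span separates $s$-jets at $k$ points, then the space itself does so at some $k$ points.

\begin{definition}
A compact convex polygon $P\subset\R^2$ is {\bf $(k,m)$-good} if for every $m'<m$, all large real $N$, and all $y\in\R^2$, the monomials $z^a$ with $a\in(NP+y)\cap\Z^2$ span a space that separates $\lceil Nm'\rceil$-jets at some $k$ points of $(\C^*)^2$. The bound on $N$ is required to be independent of $y$.
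\end{definition}

Goodness is invariant under $GL(2,\Z)$ and under real translations, and it passes to larger polygons. If $P$ is $(k,m)$-good, then $\lambda P$ is $(k,\lambda m)$-good. Put $\Delta(b,c):=\conv\{(0,0),(b,0),(0,c)\}$.

\begin{lemma}\label{l:tent}
(a) $\Delta(km,m)$ is $(k,m)$-good.

\smallskip\noindent
(b) Let $u:\Z^2\to\Z$ be linear and surjective. Let $P$ be a triangle, or a convex quadrilateral with $u$ constant on a diagonal. Let $b$ be the length of $u(P)$, and let $bc/2$ be the area of $P$. If $\Delta(b,c)$ is $(k,m)$-good, then so is $P$.

\smallskip\noindent
(c) If $w\leq km$ and $wh=km^2$, then $\conv\{(0,0),(w,0),(km,h)\}$ is $(k,m)$-good.
\end{lemma}

\begin{proof}
(a) The monomials $z_1^iz_2^j$ with $0\leq j<s$ and $0\leq i<k(s-j)$ separate $s$-jets at any $k$ distinct points of the axis $z_2=0$. This follows from Hermite interpolation in $z_1$ and induction on $j$. By openness, the points can be moved into $(\C^*)^2$. For $s=\lceil Nm'\rceil$ and $N$ large, every translate of $N\Delta(km,m)$ contains an integral translate of this set of exponents.

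(b) Let $P'$ be obtained from a convex polygon $P$ by sliding each vertical chord until its lower end lies on the horizontal axis. We claim that $P$ is good if $P'$ is.

Suppose that the $i$-th column of $(NP+y)\cap\Z^2$ has $r_i$ points. The corresponding powers of $z_2$ span a space containing functions that vanish at $z_2=1$ to each of the orders $0,\dots,r_i-1$. Substitute $z_2=1+\epsilon t$, rescale these functions, and let $\epsilon\to0$. In the limit we obtain all the monomials $z_1^it^j$ with $0\leq j<r_i$. The number $r_i$ differs from the length of the chord by at most $1$. So for any $\lambda<1$ and $N$ large, these exponents include all lattice points of a translate of $\lambda NP'$. This proves the claim.

Now choose lattice coordinates with $u=y_1$. For $P$ as in (b), $P'$ is a triangle with a horizontal base of length $b$ and its apex above the base. Sliding the horizontal chords of $P'$ gives $\Delta(b,c)$. Apply the claim twice.

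(c) Apply (b) with $u=y_1$, and then (a).
\end{proof}

\begin{lemma}\label{l:cubic}
If $bc=km^2$, $b\geq3m$ and $c\geq2m$, then $\Delta(b,c)$ is $(k,m)$-good.
\end{lemma}

\begin{proof}
Put $h:=\min(b/3,c/2)$ and $w:=bc/h$. Then $h\geq m$, so $h<w\leq km$. Choose $\tau\in(0,1)$ with $\tau w\equiv km\pmod{h\Z}$. After a translation and an integral shear, the triangle
\[
T:=\conv\{(-\tau w,0),\ ((1-\tau)w,0),\ (0,h)\}
\]
becomes the triangle of Lemma~\ref{l:tent}(c). So $T$ is $(k,m)$-good.

Give $z_1,z_2$ the degrees $1/b,1/c$, and let $W_N$ be the space of polynomials of degree at most $N$. Its exponents are the lattice points of $N\Delta(b,c)$. Translating this triangle costs only a bounded change in $N$, so it suffices to consider $W_N$.

Let $E$ be a smooth cubic $g:=z_2^2-z_1^3-a_1z_1-a_0=0$, with the point $O$ at infinity. Then $\deg g=1/h$. The space $H^0(E,rO)$ is spanned by monomials $z_1^iz_2^e$ with $2i+3e\leq r$. We may require either $e\leq1$ or $i\leq2$. Use the first option if $h=c/2$, in which case $w=2b$, and the second if $h=b/3$, in which case $w=3c$. Either way, these monomials have degree at most $r/w+C$, where $C:=1/c+2/b$.

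Hence $W_N$ contains $g^j\widetilde F$ for a lift $\widetilde F$ of every $F\in H^0(E,r_jO)$, where
\[
r_j:=\lfloor w(N-C-j/h)\rfloor\geq 0 .
\]
Near $E$, use $g$ as a transverse coordinate, substitute $g=\epsilon t$, and let $\epsilon\to0$. We see that it suffices to separate jets by the space $\bigoplus_jt^jH^0(E,r_jO)$ on $(E\setminus O)\times\C$.

Take $E=\C^*/q^{\Z}$ with $0<q<1$ and $O=1$. The space $H^0(E,rO)$ contains $1$ and the functions
\[
F_a(z):=\sum_{l\in\Z}\frac{(q^lz)^a}{(1-q^lz)^r},\qquad 0<a<r .
\]
Put $z=q^\tau\zeta$ and let $q\to0$. The only terms that can dominate are those with $l=0$ and $l=-1$. They are asymptotic to $q^{\tau a}\zeta^a$ and $\pm q^{(1-\tau)(r-a)}\zeta^{a-r}$. So, after rescaling, $F_a$ tends to $\zeta^a$ if $a<(1-\tau)r$, and to $\zeta^{a-r}$ if $a>(1-\tau)r$.

In the limit we obtain all the monomials $\zeta^at^j$ with $-\tau r_j<a<(1-\tau)r_j$. Their exponents include the lattice points of a translate of $(N-C')T$, with $C'$ independent of $N$. Since $T$ is good, the lemma follows.
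\end{proof}

\section{Nef classes on blow-ups of abelian surfaces}\label{s:abelian}

\subsection{Theta functions and cells}

Let $\Lambda:=d_1\Z\oplus d_2\Z\subset\Z^2$ with $d_1\mid d_2$. Let $Q$ be a positive definite real quadratic form on $\R^2$, and let $\ell_1,\dots,\ell_r$ be affine functions. These data define the {\bf cells}
\[
\cP_i:=\{y\ |\ (Q-\ell_i)(y)<(Q-\ell_j)(y+\nu)\ \text{ for all } j \text{ and } \nu\in\Lambda \text{ with } (j,\nu)\neq(i,0)\}.
\]

\begin{proposition}\label{p:theta}
Assume that each $\cP_i$ contains a $(k_i,m_i)$-good polygon $P_i$, and let $0<\lambda<1$. Then there are an abelian surface $A$, a polarization $L$ of type $(d_1,d_2)$, and distinct points $x_{ij}\in A$, $1\leq j\leq k_i$, such that
\[
L-\lambda\sum_{i,j}m_iE_{ij}
\]
is nef on the blow-up of $A$ at these points.

If $\ell_2(y)=\ell_1(-y)$, $P_2=-P_1$ and $(k_2,m_2)=(k_1,m_1)$, we can take $x_{2j}=-x_{1j}$. If $\ell_3=0$ and $k_3=1$, we can also take $x_{31}=0$.
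\end{proposition}

\begin{proof}
Write $Q(y)=\frac12\langle By,y\rangle$ with $B$ symmetric, and $\ell_i(y)=\langle u_i,y\rangle+c_i$. For $0<q<1$ and $u\in\R^2$ put $q^u:=(q^{u_1},q^{u_2})$, and let
\[
A:=(\C^*)^2/\{q^{B\nu}\ |\ \nu\in\Lambda\}.
\]
The factor of automorphy $q^{-Q(\nu)}z^{-\nu}$ defines an ample line bundle $L$ of type $(d_1,d_2)$. The series
\[
\Theta_a(z):=\sum_{b\in a+N\Lambda}q^{Q(b)/N}z^b,\qquad a\in\Z^2,
\]
are sections of $L^N$.

By goodness, we can fix a large integer $N$, integers $s_i\geq N\lambda m_i+1$, and points $\zeta_{ij}\in(\C^*)^2$ such that the monomials with exponents in $NP_i$ separate $s_i$-jets at $\zeta_{i1},\dots,\zeta_{ik_i}$. Let $x_{ij}\in A$ be the image of $q^{-u_i}\zeta_{ij}$. For $a=Ny\in NP_i\cap\Z^2$ and any $l$ we have
\[
q^{-Nc_l}\,q^{-N(Q-\ell_i)(y)}\,\Theta_a(q^{-u_l}\zeta)
=\sum_{\nu\in\Lambda}q^{N[(Q-\ell_l)(y+\nu)-(Q-\ell_i)(y)]}\,\zeta^{a+N\nu}.
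\]
Since $y\in\cP_i$, as $q\to0$ the right-hand side converges locally uniformly to $\zeta^a$ if $l=i$, and to $0$ otherwise.

Thus, after rescaling its rows and columns, the matrix of jets of these sections tends to a block diagonal matrix with surjective blocks. So for small $q$ the space $H^0(A,L^N)$ surjects onto $\bigoplus\mathcal O_{x_{ij}}/\mathfrak m^{s_i}$.

Let $C\subset A$ be an irreducible curve through at least one of the points. Choose a section that vanishes to order exactly $s_i-1$ at each $x_{ij}$ and has no tangent line in common with $C$ there. It does not vanish identically on $C$, so
\[
NL\cdot C\geq\sum(s_i-1)\,\mathrm{mult}_{x_{ij}}C .
\]
This proves nefness.

For the last claims, take $\zeta_{2j}=\zeta_{1j}^{-1}$ and $\zeta_{31}=(1,1)$. The latter is allowed because spans of monomials are invariant under translations of $(\C^*)^2$.
\end{proof}

\subsection{Two families of tilings}

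For $\theta\in\R$ let $P_\theta$ be the parallelogram centered at $0$ with the sides $(d_1,0)$ and $(\theta,d_2)$.

\begin{lemma}\label{l:par}
(a) Every compact set $Z\subset\mathrm{Int}\,P_\theta$ lies in the cell $\cP_1$ for some data with $r=1$.

\smallskip\noindent
(b) If $Z$ lies strictly on one side of a diagonal of $P_\theta$, then $Z\subset\cP_1$ and $-Z\subset\cP_2$ for some data with $r=2$ and $\ell_2(y)=\ell_1(-y)$.
\end{lemma}

\begin{proof}
(a) Take $\ell_1=0$ and $Q=(y_1-\theta y_2/d_2)^2+Ky_2^2$. On $Z$ we have $|y_1-\theta y_2/d_2|<d_1/2$ and $|y_2|<d_2/2$. The first inequality gives $Q(y)<Q(y+\nu)$ for $\nu\neq0$ with $\nu_2=0$. For large $K$, the second gives it for all $\nu$ with $\nu_2\neq0$.

(b) Keep $Q$, and take $\ell_1=-\ell_2=\epsilon\ell$, where $\ell$ is linear, vanishes on the diagonal, and is positive on $Z$. For $y\in\pm Z$ and $\nu\neq0$, the difference $Q(y+\nu)-Q(y)$ is at least a positive constant times $1+|\nu|^2$. So the inequalities with $\nu\neq0$ persist for small $\epsilon>0$. Those with $\nu=0$ hold by the choice of $\ell$.
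\end{proof}

The second family is needed only for K3 surfaces of degree $4d-2$. Let $\Lambda=2\Z\oplus2d\Z$ and fix $j\in\Z$. For $\theta\in\R$ and $0<t\leq d$ put
\begin{align*}
R(\theta,t)&:=\conv\{\pm(1,0),\ \pm(\theta,t)\},\\
K(\theta,t)&:=\conv\{(1,0),\ (\theta,t),\ (\theta+2,t),\ (2j-\theta,2d-t)\}.
\end{align*}
For $t<d$, the polygon $K(\theta,t)$ is a strictly convex quadrilateral with a horizontal diagonal when
\begin{equation}\label{e:convex}
\theta<1+\frac{t\,(2j-\theta-1)}{2d-t}<\theta+2 .
\end{equation}

\begin{lemma}\label{l:kite}
Let $0<t<d$ and assume \eqref{e:convex}. Then the interiors of $K(\theta,t)$, $-K(\theta,t)$ and $R(\theta,t)$ lie in the cells $\cP_1,\cP_2,\cP_3$ for some data with $\ell_2(y)=\ell_1(-y)$ and $\ell_3=0$.
\end{lemma}

\begin{proof}
The $\Lambda$-translates of the three polygons tile the plane edge to edge, as one checks in the strips between the levels $y_2=0,\ t,\ 2d-t,\ 2d$. The tiling is invariant under the group $G$ generated by $\Lambda$ and $y\mapsto-y$.

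There are two $G$-orbits of vertices, those of $(1,0)$ and of $(\theta,t)$. The four edges at $(\theta,t)$ go to $(\pm1,0)$, $(2j-\theta,2d-t)$ and $(2j-2-\theta,2d-t)$. They represent the four distinct $G$-orbits of edges.

All angles at $(\theta,t)$ are less than $\pi$. So these four edges can be given positive weights such that the weighted sum of the outgoing edge vectors is zero. Extend the weights $G$-invariantly. The same balancing condition holds at $(1,0)$, because the point reflection in $(1,0)$ belongs to $G$.

We now use Maxwell's classical lifting. By the balancing condition, there is a convex piecewise affine function $\varphi$, equal to $0$ on $R(\theta,t)$, whose gradient jumps across each edge by the weighted edge vector rotated through a right angle. Its domains of affinity are exactly the tiles.

By $G$-invariance, $\varphi$ is even, and
\[
\varphi(y+\nu)-\varphi(y)=\langle B\nu,y\rangle+c(\nu)\qquad(\nu\in\Lambda)
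\]
for some linear map $B$. Since $c(\nu+\nu')=c(\nu)+c(\nu')+\langle B\nu,\nu'\rangle$, the map $B$ is symmetric. Evenness gives $c(\nu)=Q(\nu)$, where $Q(y):=\frac12\langle By,y\rangle$. Thus $\varphi-Q$ is $\Lambda$-periodic. The convex function $\varphi\geq0$ has a compact zero set, so it tends to infinity. Hence $Q$ is positive definite.

Let $\ell_i$ be the affine function that equals $\varphi$ on the $i$-th tile. For $y$ in the interior of this tile and $(l,\nu)\neq(i,0)$, the point $y+\nu$ lies outside the $l$-th tile. Therefore
\[
(Q-\ell_i)(y)=(Q-\varphi)(y)=(Q-\varphi)(y+\nu)<(Q-\ell_l)(y+\nu).\qedhere
\]
\end{proof}

\section{K\"ahler-type embeddings for rational forms -- the proofs}\label{s:rational}

\begin{lemma}\label{l:deform}
Let $X_0$ be a K3 surface and let $L\in\Pic(X_0)$ be primitive with $L^2=V>0$. Suppose that $D-m\sum_{i=1}^kE_i$ is nef on a blow-up of $X_0$ at $k$ points, where $D\in\Pic(X_0)\otimes\R$, $m>0$ and $c:=D\cdot L/V>0$. Then there is a primitively polarized K3 surface $(X,L)$ of degree $V$ such that $cL-m\sum E_i$ is nef on a blow-up of $X$ at $k$ points.
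\end{lemma}

\begin{proof}
Consider the universal deformation of $(X_0,L)$ over a polydisk \cite[Ch.~6]{Huy}, and blow up $k$ disjoint sections through the given points. Each class $\Gamma\in\Z L\oplus\bigoplus\Z E_i$ comes from a line bundle on the total space. If $\Gamma$ is not effective on the central fiber, then by semicontinuity it is effective only over a proper analytic subset.

Choose a fiber $X$ outside these countably many subsets and with $\Pic(X)=\Z L$. The class $\Gamma$ of any curve on the blow-up of $X$ is then effective on the central fiber. Hence
\[
\Big(cL-m\sum E_i\Big)\cdot\Gamma=\Big(D-m\sum E_i\Big)\cdot\Gamma\geq0 .
\]
One of $\pm L$ is ample on $X$, and it is $L$ since $cL$ is nef.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:rational}]
Put $m:=\sqrt{V/k}$. It suffices to find, for $m'<m$ arbitrarily close to $m$, a primitively polarized surface $(X,L)$ of the given kind and degree such that $L-m'\sum_{i=1}^kE_i$ is nef on a blow-up of $X$ at $k$ points.

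Indeed, for $0<m''<m'$ the class $L-m''\sum E_i$ is then ample by the Nakai--Moishezon criterion. By (F4), $k$ copies of $B(m'')$ have a K\"ahler-type embedding into $X$ with a K\"ahler form in $c_1(L)$. This symplectic manifold is symplectomorphic to $(M,\omega)$. That follows from Moser's theorem and the connectedness of the moduli spaces of primitively polarized abelian and K3 surfaces of a given degree (for the latter see \cite[Ch.~6]{Huy}).

Below, when we apply Proposition~\ref{p:theta} to a tile, we apply it to a slightly smaller homothetic copy in the interior of the tile. The factor $\lambda<1$ can be taken arbitrarily close to $1$.

\medskip\noindent
{\sl Part A.} Let $V=2d$ and $(d_1,d_2)=(1,d)$. Put $\theta:=km/2$. Since $\theta^2=kd/2$, we have $\theta\geq1$. A diagonal cuts $P_\theta$ into a translate of $\conv\{(0,0),(1,0),(\theta,d)\}$ and its negative. As $d=(k/2)m^2$, both triangles are $(k/2,m)$-good by Lemma~\ref{l:tent}(c). Now apply Lemma~\ref{l:par}(b) and Proposition~\ref{p:theta}.

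\medskip\noindent
{\sl Kummer surfaces.} Let $(A,L_A)$ have type $(2,2d)$, so that $c_1(L_A)=2l$ with $l$ primitive and $l^2=2d$. Let $\varpi:\widetilde A\to X_0$ be the double cover of the Kummer surface by the blow-up of $A$ at its $2$-torsion points. Let $C_0\subset X_0$ be the image of the exceptional curve $E_0$ over the origin, and put $H:=\varpi_*l$. By \cite[Ch.~VIII, Sec.~5]{BHPV}, $H$ is primitive and
\[
\varpi^*H=2l,\quad \varpi^*C_0=2E_0,\quad H^2=4d,\quad H\cdot C_0=0,\quad C_0^2=-2 .
\]
Let $\pm x_1,\dots,\pm x_k\in A$ be distinct points. The class $H-aC_0-b\sum E_i$ on the blow-up of $X_0$ at their images pulls back to $L_A-2aE_0-b\sum(E_i^++E_i^-)$. So the first class is nef if the second is.

\medskip\noindent
{\sl Part B.} Let $V=4d$ and $(d_1,d_2)=(2,2d)$. Put $\theta:=km=\sqrt{kV}\geq2$. A diagonal cuts $P_\theta$ into a translate of $\conv\{(0,0),(2,0),(\theta,2d)\}$ and its negative. Both are $(k,m)$-good by Lemma~\ref{l:tent}(c).

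By Lemma~\ref{l:par}(b) and Proposition~\ref{p:theta}, the class $L_A-\lambda m\sum(E_i^++E_i^-)$ is nef for some $A$ and some points $\pm x_i$. Hence $H-\lambda m\sum E_i$ is nef on a blow-up of $X_0$. Now apply Lemma~\ref{l:deform} with $D=L=H$.

\medskip\noindent
{\sl Part C.} Put $p:=\lceil m\rceil$. We claim that $m\leq p\leq km/4$. If $m\geq1$, then $p<2m\leq km/4$. If $m<1$, then $p=1$ and $km=\sqrt{kV}\geq\sqrt{18}>4$.

So both $2p$ and $V/2p$ are at least $2m$. Their product is $km^2\geq9m^2$, so one of them is at least $3m$. By Lemma~\ref{l:cubic}, exchanging the coordinates if necessary,
\begin{equation}\label{e:good}
\Delta(2p,V/2p)\ \text{ is $(k,m)$-good.}
\end{equation}
Let $u:=py_1-y_2$.

Let $M=\T^4$, $V=2d$ and $(d_1,d_2)=(1,d)$. Put $\theta:=1+d/p$. The parallelogram $P_\theta$ is a translate of the one with vertices $(0,0)$, $(1,0)$, $(\theta,d)$, $(\theta+1,d)$, at which $u$ takes the values $0,p,p,2p$. Its area is $V/2$. By \eqref{e:good} and Lemma~\ref{l:tent}(b), it is $(k,m)$-good. Now apply Lemma~\ref{l:par}(a) and Proposition~\ref{p:theta}.

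Let $M$ be a K3 surface. By part B we may assume that $V=4d-2$ with $d\geq1$. Take $(d_1,d_2)=(2,2d)$, and choose $j\in\Z$ and $\theta_0\in\R$ such that
\[
2j-\theta_0=1+\frac{2d-1}{p},\qquad \theta_0\leq1+\frac1p\leq\theta_0+2 .
\]
The polygon $K(\theta_0,1)$ has area $2d-1=V/2$. The function $u$ equals $p$ at both $(1,0)$ and $(2j-\theta_0,2d-1)$. At the other two points it takes the values $p\theta_0-1\leq p$ and $p\theta_0-1+2p\geq p$. So the polygon is a triangle, or a quadrilateral with $u$ constant on a diagonal, and its image under $u$ has length $2p$. By \eqref{e:good} and Lemma~\ref{l:tent}(b), it is $(k,m)$-good. The parallelogram $R(\theta_0,1)$ is $(1,2)$-good, by Lemma~\ref{l:tent}(a) and Lemma~\ref{l:tent}(b) applied to the function $y_2$.

The pair $(\theta_0,1)$ satisfies the non-strict version of \eqref{e:convex}. The middle term of \eqref{e:convex} minus $\theta$ is strictly decreasing in $\theta$. So $(\theta_0,1)$ is a limit of pairs $(\theta,t)$ with $t<1\leq d$ that satisfy \eqref{e:convex}. For such pairs close to $(\theta_0,1)$, the interiors of $K(\theta,t)$ and $R(\theta,t)$ contain homothetic copies of $K(\theta_0,1)$ and $R(\theta_0,1)$ with ratio close to $1$.

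By Lemma~\ref{l:kite} and Proposition~\ref{p:theta}, the class $L_A-2\lambda E_0-\lambda m\sum(E_i^++E_i^-)$ is nef for some $A$ and some points $\pm x_i$. Hence $D-\lambda m\sum E_i$ is nef on a blow-up of $X_0$, where $D:=H-\lambda C_0$.

The class $L:=H-C_0$ has square $V$. It is primitive, because $L\cdot C_0=2$ and $4\nmid V$. Moreover, $D\cdot L/V=(4d-2\lambda)/(4d-2)$ tends to $1$ as $\lambda\to1$. Lemma~\ref{l:deform} now finishes the proof.
\end{proof}

\begin{remark}\label{r:seven}
The assumption $k\geq9$ was used only to obtain \eqref{e:good}. The latter holds whenever there is an integer $p$ with $3m/2\leq p\leq km/4$. So part C is also true for $k=7$ and $k=8$ if $V\geq112$.
\end{remark}

\end{document}
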